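\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newcommand{\ar}{\mathcal{R}}
\newcommand{\ars}{\mathcal{R}^{*}}
\newcommand{\art}{\widetilde{\mathcal{R}}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Fin}{Fin}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}

\begin{document}
\title[Generalised Green's relations in graph products]
{Generalised Green's relations and principal ideals in graph products of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Gould proved that a graph product of left abundant monoids is left
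abundant, and likewise for left Fountain monoids. We remove all hypotheses on
the vertex monoids. We determine the relations $\ars$ and $\art$ on an
arbitrary graph product, a problem that had been left open, and identify
exactly which of their classes contain idempotents. We deduce that $\art$ is a
left congruence on a graph product if and only if it is one on each vertex
monoid, answering a question of Yang and Gould. We also classify the principal
left ideals up to isomorphism, and extend the theorem on left abundancy, which
concerns their projectivity, to a range of properties from freeness to
principal weak flatness. As applications we determine the left hereditary, left
semihereditary and left adequate graph products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph product is assembled from monoids $M_\alpha$, one for each vertex of a
graph, by making those at adjacent vertices commute. Free products, restricted
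direct products and the partially commutative monoids of Cartier and Foata
\cite{CF} are all obtained in this way. The construction is due to Green
\cite{Green} for groups and to da Costa \cite{dC} for monoids. Properties known
to pass from the vertex monoids to the product include right cancellativity
\cite{FK}, residual finiteness \cite{CGRY} and weak left coherency \cite{YG2}.

Regularity is not among them, but two of its generalisations are. Green's
relation $\ar$ lies in a chain of equivalences
$\ar\subseteq\ars\subseteq\art$, recalled in Section~\ref{sec:prelim}. A monoid
is \emph{left abundant} when each $\ars$-class contains an idempotent, and
\emph{left Fountain} when each $\art$-class does. The main results of Yang and
Gould \cite[Theorems 5.22 and 6.10]{YG} state that graph products preserve both
properties. Their proofs supply sufficient conditions for two elements to be
related, but do not determine the relations. For graph products of
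\emph{semigroups}, where letters never cancel, $\ars$ and $\art$ were
subsequently determined by Alqahtani, Yang and Gould \cite{AYG} (see also
\cite{Alq}), who record the monoid case as open.

We solve this problem for every graph product $G$. To each $g\in G$ we attach
\emph{coordinates} $g(\sigma)$ in the vertex monoids, indexed by what we call
\emph{sites}. The non-identity coordinates are the letters of a reduced word
for $g$. The site of a letter records its vertex and the product of the letters
that must precede it, and is \emph{open} if that product is left invertible.

\bigskip
{\bf Theorem~\ref{thm:main}} {\em Let $\K$ be $\ars$ or $\art$. Then
$g\,\K\,h$ in $G$ if and only if $g(\sigma)\,\K\,h(\sigma)$ in the appropriate
vertex monoid for every open site $\sigma$. The same holds for the associated
preorders.}

\bigskip
Both closure theorems of \cite{YG} are special cases of the following criterion
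for a single element.

\bigskip
{\bf Theorem~\ref{thm:local}} {\em Let $\K$ be $\ars$ or $\art$. An element
$g\in G$ is $\K$-related to an idempotent if and only if $g(\sigma)$ is
$\K$-related to an idempotent of its vertex monoid for every open site
$\sigma$.}

\bigskip
Much of the structure theory of left Fountain monoids, going back to Lawson
\cite{Lawson}, requires $\art$ to be a left congruence. The first question in
\cite[Section 7]{YG} asks whether graph products preserve this condition. They
do, whether or not the vertex monoids are left Fountain.

\bigskip
{\bf Theorem~\ref{thm:cong}} {\em The relation $\art$ is a left congruence on
$G$ if and only if it is a left congruence on every vertex monoid.}

\bigskip
We prove Theorems~\ref{thm:main} and \ref{thm:cong} more generally, for the
relations $\art_U$ defined by distinguished sets of idempotents. In another
direction, left abundancy says that every principal left ideal is projective.
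We show that each principal left ideal of $G$ is induced from a product of
principal left ideals of vertex monoids, which leads to the next result.

\bigskip
{\bf Theorem~\ref{thm:flat}} {\em Let $\mathsf P$ be any of the properties:
free, projective, strongly flat, Condition~{\rm(P)}, flat, weakly flat,
principally weakly flat. All principal left ideals of $G$ have $\mathsf P$ if
and only if all principal left ideals of all vertex monoids have $\mathsf P$.}

\bigskip
Section~\ref{sec:prelim} collects definitions and the facts that we quote about
graph products; the closure theorems of \cite{YG} are not used. Coordinates are
introduced in Section~\ref{sec:coord}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:char}. Section~\ref{sec:cong} treats idempotents and the left
congruence condition, and Section~\ref{sec:flat} treats principal left ideals.
In Section~\ref{sec:app} we determine the left (semi)hereditary graph products.
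We also determine the left adequate ones, which answers the second question of
\cite[Section 7]{YG} when the product is taken in the category of monoids. We
close with the semigroup case and some questions.

\section{Preliminaries}\label{sec:prelim}

Our reference for acts over monoids and their tensor products is \cite{KKM}.

\subsection{Graph products and reduced words}
Let $\Gamma=(V,E)$ be a simple graph, possibly infinite, and let
$\mathcal M=\{M_\alpha:\alpha\in V\}$ be a family of monoids. The \emph{graph
product} $G=\mathscr{GP}(\Gamma,\mathcal M)$ is the quotient of their monoid
free product by the relations $xy=yx$, for $x\in M_\alpha$, $y\in M_\beta$ and
$(\alpha,\beta)\in E$. Trivial vertex monoids can be discarded without changing
$G$, so we assume that there are none.

For $W\subseteq V$ let $G_W$ be the submonoid generated by the $M_\alpha$ with
$\alpha\in W$. It is the graph product over the induced subgraph, and sending
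the other vertex monoids to $1$ retracts $G$ onto it
\cite[Proposition 2.3]{YG}. In particular we regard $M_\alpha$ as a submonoid
of $G$, with retraction $\pi_\alpha:G\to M_\alpha$. A \emph{clique} is a set of
pairwise adjacent vertices. If $C$ is a finite clique then
$G_C=\prod_{\alpha\in C}M_\alpha$, and we write $n_\alpha$ for the components
of $n\in G_C$.

A \emph{letter} is a non-identity element $x$ of some $M_\alpha$, and we put
$s(x)=\alpha$. A word $x_1\circ\cdots\circ x_n$ in the letters is
\emph{reduced} if, whenever $i<j$ and $s(x_i)=s(x_j)$, some $k$ with $i<k<j$
has $(s(x_i),s(x_k))\notin E$. A \emph{shuffle} interchanges two consecutive
letters whose vertices are adjacent. The following normal form theorem
originates in \cite{Green,dC}.

\begin{Prop}[{\cite[Proposition 3.8]{YG}}]\label{prop:nf}
Each $g\in G$ is represented by a reduced word, which is unique up to shuffles.
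The reduced words for $g$ are exactly the shortest words for $g$.
\end{Prop}

We write $|g|$ for the length of these words, and call a product $uv$ in $G$
\emph{reduced} if $|uv|=|u|+|v|$; similarly for more factors.

\begin{Lem}[{\cite[Proposition 7.1]{dC}, \cite[Lemma 4.1]{YG}}]\label{lem:inv}
An element of $G$ is left invertible if and only if each letter of a reduced
word for it is left invertible in its vertex monoid.
\end{Lem}

\subsection{Generalised Green's relations}
Let $M$ be a monoid with set of idempotents $E(M)$, and let
$1\in U\subseteq E(M)$. Define three preorders on $M$ by
\begin{align*}
h\le_{\ar}g&\iff h\in gM;\\
h\le_{\ars}g&\iff(xg=yg\Rightarrow xh=yh)\text{ for all }x,y\in M;\\
h\le_{\art_U}g&\iff(eg=g\Rightarrow eh=h)\text{ for all }e\in U.
\end{align*}
Each is contained in the next, each has $1$ as a greatest element, and the
first two are compatible with left multiplication. The associated equivalences
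are $\ar$, $\ars$ and $\art_U$, and $\art$ means $\art_{E(M)}$. We call $M$
\emph{left $U$-Fountain} if every $\art_U$-class meets $U$; see \cite{Lawson}
for this relative point of view.

We shall use the following observations without comment. For $f\in E(M)$ we
have $fh=h$ if and only if $h\in fM$. No element of $U\setminus\{1\}$ is
$\art_U$-related to $1$, and so none is $\ars$-related to $1$. If $a'a=1$, then
$a$ is $\ar$-related to the idempotent $aa'$. If $g\,\ars\,h$, then
$xg\mapsto xh$ is an isomorphism of left $M$-acts $Mg\to Mh$.

\section{Coordinates in graph products}\label{sec:coord}

To compare two elements of $G$ letter by letter, we need to know which letter
of one corresponds to a given letter of the other. For this we use heaps, the
familiar ordered sets attached to partially commutative words \cite{Viennot}.

Let $x_1\circ\cdots\circ x_n$ be a reduced word for $g$. The \emph{heap} $H(g)$
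is the set of \emph{positions} $1,\dots,n$, strictly ordered by the transitive
closure of
\[\{(i,j):i<j,\ (s(x_i),s(x_j))\notin E\}.\]
Position $i$ has \emph{label} $x_i$ and \emph{vertex} $s(x_i)$. Shuffles do not
change this labelled ordered set, and the positions with a given vertex form a
chain. So $H(g)$ is well defined up to a unique isomorphism, and the reduced
words for $g$ are those read along its linear extensions. Let $\In(g)$ and
$\Fin(g)$ be the sets of vertices of the minimal and of the maximal positions,
respectively. The definitions and Proposition~\ref{prop:nf} give the following.

\begin{enumerate}
\item[(H1)] Incomparable positions have adjacent vertices, so $\In(g)$ and
$\Fin(g)$ are cliques. If one position covers another, then their vertices are
distinct and non-adjacent.
\item[(H2)] A product $uv$ is reduced if and only if
$\Fin(u)\cap\In(v)=\emptyset$. In that case $H(u)$ is a down-set of $H(uv)$
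with complement $H(v)$. Every down-set of $H(g)$ arises in this way from a
reduced factorisation $g=uv$; we say that it \emph{spells} $u$.
\end{enumerate}

For $W\subseteq V$ put $T_W=\{t\in G:\Fin(t)\cap W=\emptyset\}$, and write
$T_\alpha$ for $T_{\{\alpha\}}$. For a single vertex, the next decomposition is
the one by final components used by Fountain and Kambites \cite{FK}.

\begin{Lem}\label{lem:free}
Every $g\in G$ is uniquely of the form $tn$ with $t\in T_W$ and $n\in G_W$, and
this product is reduced. Thus $G$ is a free right $G_W$-act with basis $T_W$.
\end{Lem}
\begin{proof}
Let $Y$ be the largest up-set of $H(g)$ all of whose vertices lie in $W$. A
maximal position of $H(g)\setminus Y$ with vertex in $W$ could be added to $Y$.
So $H(g)\setminus Y$ spells an element of $T_W$, which gives existence.
Conversely, let $g=tn$ as in the statement. By (H2) the product is reduced and
$H(n)\subseteq Y$. If $Y$ met $H(t)$, it would contain a maximal position of
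$H(t)$, which is impossible as $t\in T_W$. Hence $H(n)=Y$, and this determines
$t$ and $n$.
\end{proof}

Dually, each $g$ is uniquely of the form $\lambda_\alpha(g)v$ with
$\lambda_\alpha(g)\in M_\alpha$ and $\alpha\notin\In(v)$. By uniqueness,
\begin{equation}\label{eq:lambda}
\lambda_\alpha(mg)=m\lambda_\alpha(g)\qquad(m\in M_\alpha,\ g\in G).
\end{equation}

\begin{defn}
A \emph{site at $\alpha\in V$} is a pair $\sigma=(b,\alpha)$, where $b\in G$
and no vertex of $\Fin(b)$ is equal or adjacent to $\alpha$. It is \emph{open}
if $b$ is left invertible. We put $M_\sigma=M_\alpha$.

The site of a position of $H(g)$ is $(b,\alpha)$, where $\alpha$ is its vertex
and $b$ is spelled by the positions strictly below it. The \emph{coordinate}
$g(\sigma)\in M_\sigma$ is the label of the position with site $\sigma$ if
there is one, and is $1$ otherwise.
\end{defn}

The site of a position is indeed a site, by (H1). Distinct positions with the
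same vertex are comparable, so have different numbers of predecessors and hence
different sites. \emph{From now on we identify each position with its site}, so
that $H(g)=\{\sigma:g(\sigma)\ne1\}$. Sites play a role similar to that of
hyperplanes in the geometry of graph products of groups \cite{Genevois}.

If $uv$ is reduced, a position of $H(u)$ has the same site whether this is
computed in $u$ or in $uv$. Therefore:
\begin{enumerate}
\item[(H3)] If $\sigma=(b,\alpha)\in H(g)$, then the set of positions of $g$
strictly below $\sigma$ is $H(b)$, and $g(\tau)=b(\tau)$ for all
$\tau\in H(b)$.
\end{enumerate}
In particular, the order between two positions does not depend on the heap in
which they occur. By Lemma~\ref{lem:inv}, a position is open exactly when all
labels strictly below it are left invertible.

\begin{Lem}\label{lem:coord}
Let $\sigma=(b,\alpha)$ be a site and let $C$ be a finite clique.
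\begin{enumerate}
\item[(i)] If $g(\sigma)\ne1$, then $g\in b\,g(\sigma)G$.
\item[(ii)] If $w\in G$ and $\lambda_\alpha(w)\ne1$, then $bw$ is a reduced
product and $(bw)(\sigma)=\lambda_\alpha(w)$.
\item[(iii)] For each $t\in T_C$ there are sites $\sigma_\beta$ at $\beta$
$(\beta\in C)$ such that, for all $n\in G_C$, we have
$(tn)(\sigma_\beta)=n_\beta$, and $(tn)(\tau)=t(\tau)$ at every other site
$\tau$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) The down-set generated by $\sigma$ spells $b\,g(\sigma)$.

(ii) The clique $\In(w)$ contains $\alpha$, so it is disjoint from $\Fin(b)$
and $bw$ is reduced. In $H(bw)$, the minimal position of $H(w)$ with vertex
$\alpha$ lies above every maximal position of $H(b)$ and above no other
position of $H(w)$. Its site is therefore $\sigma$.

(iii) The product $tn$ is reduced. Its heap consists of $H(t)$ and one further
position, labelled $n_\beta$, for each $\beta$ with $n_\beta\ne1$. These further
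positions are pairwise incomparable. Strictly below the one at $\beta$ is the
down-set of $H(t)$ generated by the positions whose vertices are not adjacent
to $\beta$, and this does not depend on $n$.
\end{proof}

Let $\sigma_1,\dots,\sigma_k$ be the maximal positions of $c\in G$, let
$p_i=c(\sigma_i)$, and let the other positions spell $a$. We call
$c=ap_1\cdots p_k$ the \emph{terminal form} of $c$. The vertices of the
$\sigma_i$ are distinct and form a clique $C$, and $a\in T_C$ by (H2). The
sites that Lemma~\ref{lem:coord}(iii) attaches to $a$ and $C$ are the
$\sigma_i$.

\begin{Lem}\label{lem:glue}
Let $c=ap_1\cdots p_k$ be in terminal form, with maximal positions
$\sigma_1,\dots,\sigma_k$. Let $h\in G$ be such that $q_i=h(\sigma_i)\ne1$ for
all $i$. Then the down-set of $H(h)$ generated by the $\sigma_i$ spells
$aq_1\cdots q_k$. In particular, $h\in aq_1\cdots q_kG$.
\end{Lem}
\begin{proof}
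Write $\sigma_i=(b_i,\alpha_i)$. By (H3), this down-set is
$\{\sigma_1,\dots,\sigma_k\}\cup\bigcup_iH(b_i)=H(c)$, it is ordered as in $c$,
and $h$ and $c$ have the same labels on $\bigcup_iH(b_i)=H(a)$.
\end{proof}

\section{A characterisation of $\ars$ and $\art$}\label{sec:char}

Our plan is to remove the letters that have no effect on the class of an
element, and then to apply Lemma~\ref{lem:glue} to what is left. The first
lemma removes positions that are not open. It is a one-letter version of
\cite[Proposition 4.5]{YG}.

\begin{Lem}\label{lem:delete}
Let $\sigma$ be a maximal position of $g$ that is not open. Let $p=g(\sigma)$
and let $H(g)\setminus\{\sigma\}$ spell $t$, so that $g=tp$. Then
$g\,\ars\,t$.
\end{Lem}
\begin{proof}
Let $\alpha=s(p)$. Let $J$ be the set of those $u\in T_\alpha$ for which, in
the heap of the reduced product $up$, the final $p$ lies strictly above a
position whose label is not left invertible. Then $t\in J$. We claim that $J$
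is a left ideal.

Take $u\in J$ and $m\in M_\beta$, and write $u=rv$ with $r=\lambda_\beta(u)$
and $\beta\notin\In(v)$. Then $\beta\notin\In(vp)$. Indeed, if $r\ne1$ this
holds because $rvp$ is reduced. If $r=1$ it holds because the final $p$ is not
minimal in $H(up)$, so that $\In(vp)=\In(v)$. Hence $(mr)vp$ is a reduced
product, and $mu=(mr)v\in T_\alpha$.

Now take a position witnessing $u\in J$. If it lies in the factor $v$, it is
still below the final $p$ in $(mr)vp$. Otherwise its label is $r$. Then $mr$ is
not left invertible either, and as an ordered set $H(mup)$ is $H(up)$ with the
label $r$ replaced by $mr$. In both cases $mu\in J$, which proves the claim.

If $xtp=ytp$, then since $xt,yt\in J\subseteq T_\alpha$, Lemma~\ref{lem:free}
gives $xt=yt$. The converse implication is clear.
\end{proof}

\begin{Lem}\label{lem:up}
If $q\le_{\ars}p$ in $M_\alpha$, then $q\le_{\ars}p$ in $G$.
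\end{Lem}
\begin{proof}
Let $xp=yp$, and write $x=tm$ and $y=t'm'$ with $t,t'\in T_\alpha$ and
$m,m'\in M_\alpha$. By Lemma~\ref{lem:free}, $t=t'$ and $mp=m'p$. Hence
$mq=m'q$, and so $xq=yq$.
\end{proof}

We now fix sets $U_\alpha$ with $1\in U_\alpha\subseteq E(M_\alpha)$, and build
from them a set of idempotents of $G$.

\begin{defn}\label{def:U}
An element $c\in G$ is \emph{standard} if each of its maximal positions is open
and has its label in $\bigcup_\alpha U_\alpha$. If $c=ae_1\cdots e_k$ is its
terminal form, then $a$ is left invertible by Lemma~\ref{lem:inv}. We let $U$
be the set of all elements $ca'$, where $c$ is standard and $a'a=1$.
\end{defn}

The $e_i$ are commuting idempotents, so $ca'$ is idempotent, and $ca'\,\ar\,c$
since $ca'a=c$. Clearly $U$ contains every $U_\alpha$. On a vertex monoid
$M_\alpha$, the symbol $\art_U$ will mean $\art_{U_\alpha}$. The next lemma
shows that $\art$ is covered by this set-up. It also follows from da Costa's
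description of idempotents \cite[Theorem 14.2]{dC}.

\begin{Lem}\label{lem:idem}
Suppose that $U_\alpha=E(M_\alpha)$ for all $\alpha$. Then every idempotent of
$G$ is $\ar$-related to a standard element, and hence to an element of $U$.
Consequently $\art_U=\art$.
\end{Lem}
\begin{proof}
Let $f\in E(G)$ and choose $c$ of least length with $cG=fG$. Let $\sigma$ be a
maximal position of $c$, with vertex $\alpha$, and write $c=tp$ with
$t\in T_\alpha$ and $p=c(\sigma)$. If $\sigma$ were not open, then $fc=c$ and
Lemma~\ref{lem:delete} would give $ft=t$. Then $cG\subseteq tG\subseteq fG$,
contrary to minimality. So $\sigma$ is open.

Write $ft=t'e$ with $t'\in T_\alpha$ and $e\in M_\alpha$. From $t'ep=fc=tp$ and
Lemma~\ref{lem:free} we get $t'=t$ and $ep=p$. Then $te=f^2t=te^2$, so $e^2=e$.
Also $cG\subseteq teG\subseteq fG$, so $teG=fG$, and $e\ne1$ by minimality.
Replacing $c$ by $te$ changes only the label at $\sigma$. Doing this at each
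maximal position produces a standard element. The last assertion holds because
$\ar$-related idempotents are left identities for the same elements.
\end{proof}

Let $\K$ be $\ar$, $\ars$ or $\art_U$. If $\K=\ar$ we call every site
\emph{relevant}; in the other two cases the relevant sites are the open ones. A
position $\sigma$ of $g$ is \emph{$\K$-essential} if it is relevant and
$g(\sigma)$ is not $\K$-related to $1$ in $M_\sigma$. We include $\ar$ because
it is needed as a tool. Principal one-sided ideals of $G$ have already been
compared, by means of Foata normal forms, in \cite[Section 3]{YG2}.

\begin{Thm}\label{thm:main}
Let $G$ be any graph product of monoids, and let $\K$ be $\ar$, $\ars$ or
$\art_U$; in particular $\K$ may be $\art$. For $g,h\in G$,
\[h\le_{\K}g\iff h(\sigma)\le_{\K}g(\sigma)\text{ in }M_\sigma
\text{ for every relevant site }\sigma.\]
Hence $g\,\K\,h$ if and only if $g(\sigma)\,\K\,h(\sigma)$ for every relevant
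site $\sigma$.
\end{Thm}
\begin{proof}
\emph{Necessity for $\ar$.} Let $h\in gG$, let $\sigma=(b,\alpha)$ be a site
and put $p=g(\sigma)$. We may assume that $p$ is not right invertible. By
Lemma~\ref{lem:coord}(i), $h=bpv$ for some $v\in G$. By \eqref{eq:lambda},
$\lambda_\alpha(pv)=p\lambda_\alpha(v)\ne1$. So Lemma~\ref{lem:coord}(ii) gives
$h(\sigma)=p\lambda_\alpha(v)\in pM_\alpha$.

\emph{Necessity for $\ars$.} Let $h\le_{\ars}g$, let $\sigma=(b,\alpha)$ be a
site with $b'b=1$, and put $p=g(\sigma)$. Suppose that $xp=yp$ for distinct
$x,y\in M_\alpha$. Then $p\ne1$, so $g\in bpG$, and therefore
\[xb'g=yb'g\quad\text{and}\quad bb'g=g.\]
The same equations hold for $h$. With $w=b'h$ they read $xw=yw$ and $bw=h$. By
\eqref{eq:lambda}, $x\lambda_\alpha(w)=y\lambda_\alpha(w)$, which forces
$\lambda_\alpha(w)\ne1$. Lemma~\ref{lem:coord}(ii) now gives
$h(\sigma)=\lambda_\alpha(w)$, so $xh(\sigma)=yh(\sigma)$.

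\emph{Sufficiency for $\ar$ and $\ars$.} In these cases Lemma~\ref{lem:up} and
left compatibility give
\begin{equation}\label{eq:replace}
q\le_{\K}p\text{ in }M_\alpha\ \Longrightarrow\
uq\le_{\K}up\text{ in }G\text{ for all }u\in G.
\end{equation}
Assume the condition on coordinates; we use induction on $|g|$. Suppose first
that some maximal position $\sigma$ of $g$ is not essential, and let
$H(g)\setminus\{\sigma\}$ spell $t$. Then $g\,\K\,t$, by \eqref{eq:replace} if
$\sigma$ is relevant and by Lemma~\ref{lem:delete} if it is not. The
coordinates of $t$ are those of $g$, except that $t(\sigma)=1$. So the
inductive hypothesis applies, and $h\le_{\K}t\le_{\K}g$.

Suppose instead that all the maximal positions $\sigma_1,\dots,\sigma_k$ of $g$
are essential; this includes the case $g=1$. Let $g=ap_1\cdots p_k$ be the
terminal form and put $q_i=h(\sigma_i)$. Since $q_i\le_{\K}p_i$ and $p_i$ is
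not related to $1$, we have $q_i\ne1$. Then
\[h\le_{\ar}aq_1\cdots q_k\le_{\K}ap_1\cdots p_k=g.\]
The first inequality is Lemma~\ref{lem:glue}. For the second, move each of the
$k$ commuting factors to the end in turn and apply \eqref{eq:replace}.

\emph{The case of $\art_U$.} Let $f=ca'\in U$, where $c=ae_1\cdots e_k$ is
standard with maximal positions $\sigma_1,\dots,\sigma_k$. We claim that for
all $w\in G$,
\begin{equation}\label{eq:fix}
fw=w\iff e_iw(\sigma_i)=w(\sigma_i)\text{ for }1\le i\le k.
\end{equation}
If $fw=w$ then $w\in cG$, and the result for $\ar$ gives
$w(\sigma_i)\in e_iM_{\sigma_i}$. Conversely, let $q_i=w(\sigma_i)$ satisfy
$e_iq_i=q_i$. As $e_i\ne1$ we have $q_i\ne1$. By Lemma~\ref{lem:glue},
\[w\in aq_1\cdots q_kG=cq_1\cdots q_kG\subseteq fG.\]
This proves \eqref{eq:fix}. Since the $\sigma_i$ are open, sufficiency follows.

For necessity, let $h\le_{\art_U}g$, let $\sigma=(b,\alpha)$ be a site with
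$b'b=1$, and let $e\in U_\alpha\setminus\{1\}$. By Lemma~\ref{lem:coord}(ii),
$\sigma$ is the only maximal position of $be$. So $be$ is standard and
$f=beb'\in U$. By \eqref{eq:fix}, $eg(\sigma)=g(\sigma)$ implies $fg=g$, hence
$fh=h$, and hence $eh(\sigma)=h(\sigma)$.
\end{proof}

Only the finitely many sites in $H(g)$ need to be tested in order to decide
whether $h\le_{\K}g$. The theorem can also be stated as a normal form for
classes. The \emph{$\K$-core} $g^\flat$ of $g$ is the element spelled by the
down-set generated by the $\K$-essential positions of $g$. Its coordinates are
those of $g$ on that down-set and are $1$ elsewhere, so $g\,\K\,g^\flat$ by
Theorem~\ref{thm:main}.

\begin{Cor}\label{cor:core}
Let $g^\flat=ap_1\cdots p_k$ be in terminal form, with $p_i\in M_{\alpha_i}$.
Then $g\,\K\,h$ if and only if $h^\flat=aq_1\cdots q_k$ for some
$q_i\in M_{\alpha_i}$ with $q_i\,\K\,p_i$.
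\end{Cor}
\begin{proof}
If $g\,\K\,h$, then $g$ and $h$ have the same essential positions. By (H3), the
maximal ones among these are, in both heaps, the maximal positions of
$g^\flat$. Lemma~\ref{lem:glue} gives the required form of $h^\flat$.
Conversely, if $h^\flat$ has this form, then $g^\flat\,\K\,h^\flat$ by
Lemma~\ref{lem:coord}(iii) and Theorem~\ref{thm:main}.
\end{proof}

\begin{Ex}
Let $G$ be the free product of an infinite cyclic group $\langle u\rangle$ and
a semilattice $\{1,e\}$. Every non-unit has the form $u^iew$, and its core for
both $\ars$ and $\art$ is $u^ie$. So the elements $u^ie$ lie in distinct
classes, although their first letters may all be units. This is why a site must
record the preceding letters exactly, and not just their classes.
\end{Ex}

\section{Idempotents and the left congruence condition}\label{sec:cong}

We first decide which classes contain idempotents, by comparing a core with the
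standard elements. We then show that the passage from an element to its core
survives left multiplication. The sets $U_\alpha$ and $U$ are as in
Definition~\ref{def:U}.

\begin{Prop}\label{prop:meets}
Let $\K$ be $\ars$ or $\art_U$, and let the $\K$-core of $g$ have terminal form
$ap_1\cdots p_k$, with $p_i\in M_{\alpha_i}$. The $\K$-class of $g$ meets $U$
if and only if, for each $i$, the $\K$-class of $p_i$ in $M_{\alpha_i}$ meets
$U_{\alpha_i}$.
\end{Prop}
\begin{proof}
Since $\ar\subseteq\K$, the class of $g$ meets $U$ exactly when it contains a
standard element. Suppose that $p_i\,\K\,e_i\in U_{\alpha_i}$ for all $i$. The
maximal positions of a core are essential, so they are open and $e_i\ne1$. Thus
$ae_1\cdots e_k$ is standard, and it is $\K$-related to $g$ by
Lemma~\ref{lem:coord}(iii) and Theorem~\ref{thm:main}.

Conversely, let $g\,\K\,c$ with $c$ standard. All maximal positions of $c$ are
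essential, so $c^\flat=c$. By Corollary~\ref{cor:core}, $c=aq_1\cdots q_k$ with
$q_i\,\K\,p_i$. The $q_i$ are then the labels of the maximal positions of $c$,
so $q_i\in U_{\alpha_i}$.
\end{proof}

\begin{Thm}\label{thm:local}
Let $\K$ be $\ars$ or $\art$. An element $g\in G$ is $\K$-related to an
idempotent if and only if, for every open site $\sigma$, the coordinate
$g(\sigma)$ is $\K$-related to an idempotent in $M_\sigma$.
\end{Thm}
\begin{proof}
Take $U_\alpha=E(M_\alpha)$. By Lemma~\ref{lem:idem} and
Proposition~\ref{prop:meets}, $g$ is related to an idempotent if and only if
the stated condition holds at the maximal positions of $g^\flat$. At any other
open site $\sigma$ it holds automatically. For either $g(\sigma)\,\K\,1$, or
$\sigma$ lies strictly below an open position of $g$, in which case $g(\sigma)$
is left invertible.
\end{proof}

An element $p\in M_\alpha$ has coordinate $p$ at the open site $(1,\alpha)$ and
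coordinate $1$ elsewhere. So each relation in Theorem~\ref{thm:main} restricts
to the corresponding relation on $M_\alpha$, and $p$ is either its own core or
is related to $1$. Theorem~\ref{thm:local} and Proposition~\ref{prop:meets}
therefore give the closure theorems of \cite{YG}, together with a relative
version.

\begin{Cor}\label{cor:closure}
The monoid $G$ is left abundant (respectively, left Fountain) if and only if
every $M_\alpha$ is. It is left $U$-Fountain if and only if every $M_\alpha$ is
left $U_\alpha$-Fountain.
\end{Cor}

\begin{Thm}\label{thm:cong}
The relation $\art_U$ is a left congruence on $G$ if and only if
$\art_{U_\alpha}$ is a left congruence on $M_\alpha$ for every $\alpha$. In
particular, $\art$ is a left congruence on $G$ if and only if it is one on
every vertex monoid.
\end{Thm}
\begin{proof}
Necessity follows by restriction. For sufficiency, define $g\,\rho\,h$ to mean
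that $xg\,\art_U\,xh$ for all $x\in G$. Then $\rho$ is a left congruence with
$\ars\subseteq\rho\subseteq\art_U$, and we must show that
$\art_U\subseteq\rho$. We first claim that
\begin{equation}\label{eq:rho}
p\,\art_{U_\alpha}\,q\text{ in }M_\alpha\ \Longrightarrow\
up\;\rho\;uq\text{ for all }u\in G.
\end{equation}
Given $x\in G$, write $xu=tm$ with $t\in T_\alpha$ and $m\in M_\alpha$. By
Lemma~\ref{lem:coord}(iii), the coordinates of $xup=t(mp)$ and $xuq=t(mq)$
agree except at one site, where they are $mp$ and $mq$. By hypothesis
$mp\,\art_{U_\alpha}\,mq$, so Theorem~\ref{thm:main} gives $xup\,\art_U\,xuq$.

Next we show that $g\,\rho\,g^\flat$, where $g^\flat$ is the $\art_U$-core. If
$g\ne g^\flat$, the up-set $H(g)\setminus H(g^\flat)$ contains a maximal
position $\sigma$ of $g$, and $\sigma$ is not essential. Let
$H(g)\setminus\{\sigma\}$ spell $t$. Then $g\,\rho\,t$, by \eqref{eq:rho} if
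$\sigma$ is open and by Lemma~\ref{lem:delete} otherwise. Since
$t^\flat=g^\flat$, induction on length gives $g\,\rho\,g^\flat$.

Finally let $g\,\art_U\,h$. By Corollary~\ref{cor:core},
$g^\flat=ap_1\cdots p_k$ and $h^\flat=aq_1\cdots q_k$, with $p_i$ related to
$q_i$. Moving each factor to the end in turn and applying \eqref{eq:rho} gives
$g^\flat\,\rho\,h^\flat$. Hence $g\,\rho\,h$.
\end{proof}

All of these results have left-right duals. In particular, graph products
preserve the class of Fountain monoids in which $\art$ is a left congruence and
its dual $\widetilde{\mathcal L}$ is a right congruence.

\section{Graph products preserve flatness of principal left ideals}
\label{sec:flat}

The $\ars$-class of $g$ determines the act $Gg$ together with its generator. If
the generator is forgotten, only a clique of letters matters. We identify these
letters, and then use Lemma~\ref{lem:free} to transfer properties to and from
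the vertex monoids.

Consider the open positions of $g$ whose labels are not left invertible. They
are pairwise incomparable, so their vertices are distinct and form a finite
clique $C(g)$. For $\alpha\in C(g)$ let $z_\alpha(g)$ be the label of the one
with vertex $\alpha$, and put $z_\alpha(g)=1$ for $\alpha\notin C(g)$. We
regard $M_\alpha$ as a right $G$-act through $\pi_\alpha$.

\begin{Thm}\label{thm:iso}
Let $g\in G$, and put $C=C(g)$, $z_\alpha=z_\alpha(g)$ and
$z=\prod_{\alpha\in C}z_\alpha$. There are isomorphisms of left acts
\[Gg\cong Gz\cong G\otimes_{G_C}\prod_{\alpha\in C}M_\alpha z_\alpha
\qquad\text{and}\qquad
M_\alpha\otimes_GGg\cong M_\alpha z_\alpha\quad(\alpha\in V).\]
Moreover, $Gg\cong Gh$ if and only if
$M_\alpha z_\alpha(g)\cong M_\alpha z_\alpha(h)$ for every $\alpha\in V$.
\end{Thm}
\begin{proof}
The open positions of $g$ form a down-set, in which those whose labels are not
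left invertible are maximal. So this down-set spells $az$ with $a$ left
invertible. Removing the other positions one at a time, from the top, we get
$g\,\ars\,az$ by Lemma~\ref{lem:delete}. Hence $Gg\cong Gaz=Gz$.

By Lemma~\ref{lem:free}, we may identify $G\otimes_{G_C}G_Cz$ with
$T_C\times G_Cz$, and multiplication maps this bijectively onto $Gz$. As
$G_Cz=\prod_{\alpha\in C}M_\alpha z_\alpha$, this gives the second isomorphism.
It follows that $M_\alpha\otimes_GGg\cong M_\alpha\otimes_{G_C}G_Cz$. For
$\beta\ne\alpha$ the monoid $M_\beta$ acts trivially on $M_\alpha$, so the
tensor product collapses the cyclic factor $M_\beta z_\beta$ to a point. What
remains is $M_\alpha z_\alpha$, whether or not $\alpha\in C$.

This also proves necessity in the last statement. For sufficiency, let $D$ be
the set of $\alpha$ with $M_\alpha z_\alpha\not\cong M_\alpha$. Then
$D\subseteq C$ and
$G_Cz\cong G_C\otimes_{G_D}\prod_{\alpha\in D}M_\alpha z_\alpha$. Hence
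$Gg\cong G\otimes_{G_D}\prod_{\alpha\in D}M_\alpha z_\alpha$, which depends
only on the isomorphism types of the acts $M_\alpha z_\alpha$.
\end{proof}

We recall from \cite[Chapter III]{KKM} the form that the usual homological
properties take for a principal left ideal $Mz$ of a monoid $M$.
\begin{itemize}
\item It is \emph{free} if and only if $Mz\cong M$, and \emph{projective} if
and only if $z$ is $\ars$-related to an idempotent.
\item It satisfies \emph{Condition} (P) if and only if, whenever $xz=yz$, there
are $u,v\in M$ with $uz=z=vz$ and $xu=yv$. It is \emph{strongly flat} if and
only if this can always be achieved with $u=v$.
\item It is \emph{flat} if $-\otimes_MMz$ preserves embeddings of right acts.
It is \emph{(principally) weakly flat} if this functor preserves the embedding
in $M$ of each (principal) right ideal.
\end{itemize}

\begin{Thm}\label{thm:flat}
Let $\mathsf P$ be one of the properties: free, projective, strongly flat,
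Condition~{\rm(P)}, flat, weakly flat, principally weakly flat. For $g\in G$,
the $G$-act $Gg$ has $\mathsf P$ if and only if each $M_\alpha$-act
$M_\alpha z_\alpha(g)$ has $\mathsf P$. Consequently, all principal left ideals
of $G$ have $\mathsf P$ if and only if the same is true of every vertex monoid.
\end{Thm}
\begin{proof}
The second statement follows from the first, since for $p\in M_\alpha$ either
$z_\alpha(p)=p$ or $M_\alpha p=M_\alpha$. For the first, we keep the notation
of Theorem~\ref{thm:iso} and work with $Gz$. Vertices outside $C$ may be
ignored, because $M_\alpha$ itself has every property listed.

\emph{Free and projective.} For freeness, take $h=1$ in Theorem~\ref{thm:iso}.
For projectivity, apply Theorem~\ref{thm:local}: apart from the $z_\alpha$, the
coordinates of $g$ at open sites are left invertible.

\emph{Condition {\rm(P)} and strongly flat.} Let each $M_\alpha z_\alpha$
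satisfy (P), and let $xz=yz$. By Lemma~\ref{lem:free}, $x=tm$ and $y=tn$, where
$t\in T_C$, $m,n\in G_C$ and $m_\alpha z_\alpha=n_\alpha z_\alpha$ for all
$\alpha\in C$. Choose $u_\alpha,v_\alpha\in M_\alpha$ with
$u_\alpha z_\alpha=z_\alpha=v_\alpha z_\alpha$ and
$m_\alpha u_\alpha=n_\alpha v_\alpha$. Then $u=\prod u_\alpha$ and
$v=\prod v_\alpha$ satisfy $uz=z=vz$ and $xu=yv$. Conversely, let $Gz$ satisfy
(P) and let $xz_\alpha=yz_\alpha$ in $M_\alpha$. Then $xz=yz$. If $u,v\in G$
are the resulting elements, then $\pi_\alpha(u)$ and $\pi_\alpha(v)$ serve in
$M_\alpha$. Both arguments respect the further requirement $u=v$.

\emph{The last three properties: sufficiency.} Number the vertices of $C$ as
$1,\dots,k$ and put $A_i=M_iz_i$. For a right $G_C$-act $X$, define $F_0(X)=X$
and $F_i(X)=F_{i-1}(X)\otimes_{M_i}A_i$. Since the vertex monoids of $C$
commute with one another, $F_i(X)$ is a right
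$M_{i+1}\times\cdots\times M_k$-act. For right $G$-acts $X$,
Theorem~\ref{thm:iso} gives natural bijections
\[X\otimes_GGz\cong X\otimes_{G_C}(A_1\times\cdots\times A_k)\cong F_k(X).\]
If every $A_i$ is flat, each of the $k$ steps preserves embeddings, so $Gz$ is
flat.

Suppose that every $A_i$ is weakly flat. A subact of a free right $M_i$-act is
a disjoint union of right ideals in the free summands, so $-\otimes_{M_i}A_i$
preserves embeddings into free acts. By Lemma~\ref{lem:free},
\[F_{i-1}(G)\cong T_C\times A_1\times\cdots\times A_{i-1}
\times M_i\times\cdots\times M_k\]
is a free right $M_i$-act. For a right ideal $I$ of $G$, induction on $i$ now
shows that $F_i(I)\to F_i(G)$ is injective. So $Gz$ is weakly flat.

Suppose that every $A_i$ is principally weakly flat, and let $h\in G$. As a map
of right $G_C$-acts, the inclusion $hG\subseteq G$ is the disjoint union, over
$t\in T_C$, of the inclusions
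\[I_t=\{n\in G_C:tn\in hG\}\subseteq G_C.\]
Let $\sigma_1,\dots,\sigma_k$ be the sites given for $t$ by
Lemma~\ref{lem:coord}(iii). By Theorem~\ref{thm:main} for $\ar$, either $I_t$
is empty or $I_t=\prod_ih(\sigma_i)M_i$. In the latter case, tensoring the
inclusion with $\prod_iA_i$ gives the product of the injections
$h(\sigma_i)M_i\otimes_{M_i}A_i\to A_i$. So $Gz$ is principally weakly flat.

\emph{The last three properties: necessity.} Regard a right $M_\alpha$-act $X$
as a $G$-act through $\pi_\alpha$. By Theorem~\ref{thm:iso},
$X\otimes_{M_\alpha}M_\alpha z_\alpha\cong X\otimes_GGz$ naturally in $X$, so
flatness passes to $M_\alpha z_\alpha$. Now let $Gz$ be (principally) weakly
flat and let $I$ be a (principal) right ideal of $M_\alpha$. Every element of
$I\otimes_{M_\alpha}M_\alpha z_\alpha$ has the form $x\otimes z_\alpha$. If
$x,y\in I$ and $xz_\alpha=yz_\alpha$, then $xz=yz$, so $x\otimes z=y\otimes z$
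in $IG\otimes_GGz$. Applying $\pi_\alpha$ to both factors gives
$x\otimes z_\alpha=y\otimes z_\alpha$ in
$I\otimes_{M_\alpha}M_\alpha z_\alpha$, as required.
\end{proof}

\begin{Ex}
Theorem~\ref{thm:flat} applies to monoids to which neither closure theorem of
\cite{YG} applies. Let $M=\{1=e_0,e_1,e_2,\dots\}\cup\{x,x^2,\dots\}$ be the
commutative monoid with $e_ie_j=e_{\max(i,j)}$ and $e_ix=x$. The element $x$ is
fixed by every $e_i$ and no idempotent is, so $M$ is not left Fountain. Each
$Me_i$ is projective. If $px^n=qx^n$ with $p\ne q$, then $p$ and $q$ are
idempotent, and $u=pq$ satisfies $ux^n=x^n$ and $pu=qu$. So all principal left
ideals of $M$, and hence of any graph product of copies of $M$, are strongly
flat.
\end{Ex}

\section{Applications and open questions}\label{sec:app}

We end with some strengthenings of left abundancy for which, in contrast to the
results above, the shape of $\Gamma$ matters.

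A monoid is \emph{left hereditary} if all its left ideals are projective, and
\emph{left semihereditary} if the finitely generated ones are. By a theorem of
Dorofeeva \cite{Dor} (see also \cite{KKM}), a monoid is left semihereditary if
and only if it is left abundant and any two principal left ideals are
comparable or disjoint. It is left hereditary if and only if, in addition, it
has the ascending chain condition on principal left ideals.

\begin{Thm}\label{thm:hered}
The monoid $G$ is left (semi)hereditary if and only if every vertex monoid is
left (semi)hereditary and, for each $(\alpha,\beta)\in E$, at least one of
$M_\alpha$ and $M_\beta$ is a group.
\end{Thm}
\begin{proof}
Left abundancy is dealt with by Corollary~\ref{cor:closure}. The condition on
edges is left-right symmetric, so by duality we may treat the other two
conditions for principal \emph{right} ideals, using Theorem~\ref{thm:main} for
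$\ar$. Both pass from $G$ to $M_\alpha$ by restriction. If
$(\alpha,\beta)\in E$ and neither monoid is a group, choose $p\in M_\alpha$ and
$q\in M_\beta$ that are not right invertible. Then $pG$ and $qG$ are
incomparable and both contain $pq$. This proves necessity.

For sufficiency, let $w\in gG\cap hG$. Let $D$ be the set of sites that are
$\ar$-essential for $g$ or for $h$. If $D=\emptyset$, then $gG=G=hG$.
Otherwise $D\subseteq H(w)$ by Theorem~\ref{thm:main}. No $M_\sigma$ with
$\sigma\in D$ is a group, so $D$ is a chain by (H1). Let $\sigma$ be its
greatest element. The ideals $g(\sigma)M_\sigma$ and $h(\sigma)M_\sigma$ both
contain $w(\sigma)$, so we may assume that $h(\sigma)\le_{\ar}g(\sigma)$. As
$\sigma\in D$, it follows that $h(\sigma)$ is not right invertible, so
$\sigma\in H(h)$. For $\tau\in D\setminus\{\sigma\}$, applying (H3) at $\sigma$
to both $h$ and $w$ gives $h(\tau)=w(\tau)\le_{\ar}g(\tau)$. For $\tau\notin D$
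the element $g(\tau)$ is right invertible. Hence $h\le_{\ar}g$.

That the chain condition passes to $G$ is proved in \cite[Section 3]{YG2}. It
also follows from Theorem~\ref{thm:main}: along a chain
$g_1G\subseteq g_2G\subseteq\cdots$ the $\ar$-classes of the coordinates
ascend, and they can change only at the finitely many sites in $H(g_1)$.
\end{proof}

A left abundant monoid whose idempotents commute is called \emph{left
adequate}. Yang and Gould ask whether graph products preserve this property.
For graph products of monoids the answer is negative, and the exact conditions
are as follows.

\begin{Thm}\label{thm:adequate}
The monoid $G$ is left adequate if and only if
\begin{enumerate}
\item[(i)] every vertex monoid is left adequate, and
\item[(ii)] whenever $\alpha\ne\beta$ are non-adjacent and
$E(M_\alpha)\ne\{1\}$, the identity is the only idempotent and the only unit of
$M_\beta$.
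\end{enumerate}
\end{Thm}
\begin{proof}
Let $G$ be left adequate. Then (i) follows from Corollary~\ref{cor:closure}.
Let $\alpha,\beta$ be as in (ii) and let $1\ne e\in E(M_\alpha)$. By
Proposition~\ref{prop:nf}, $e$ commutes with no letter of $M_\beta$, so
$E(M_\beta)=\{1\}$. If $u\ne1$ is a unit of $M_\beta$, then
$e\circ u\circ e\circ u^{-1}$ and $u\circ e\circ u^{-1}\circ e$ are distinct
reduced words admitting no shuffles. So the idempotents $e$ and $ueu^{-1}$ do
not commute, a contradiction.

Conversely, assume (i) and (ii). Then $G$ is left abundant, and
$W=\{\alpha:E(M_\alpha)\ne\{1\}\}$ is a clique. So $G_W$ is a restricted direct
product whose idempotents commute, and it suffices to show that each
$f\in E(G)$ lies in $G_W$. By Lemma~\ref{lem:idem}, $f\,\ar\,c$ for a standard
element with terminal form $c=ae_1\cdots e_k$.

Suppose that $a\ne1$. A maximal position of $H(a)$ is covered in $H(c)$ by the
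position of some $e_i$. Its label is a left invertible letter $u\in M_\beta$,
and by (H1) the vertex $\beta$ is neither equal nor adjacent to $s(e_i)$. If
$u'u=1$ in $M_\beta$, then the idempotent $uu'$ equals $1$ by (ii). So $u$ is a
non-identity unit, contrary to (ii). Hence $a=1$ and $c\in G_W$. Write $f=tn$
with $t\in T_W$ and $n\in G_W$. Then $t(nc)=fc=c$, so $t=1$ by
Lemma~\ref{lem:free}, and $f\in G_W$.
\end{proof}

The question about left congruences is also raised in \cite{YG} for graph
products of semigroups. Let $S$ be the graph product of semigroups $S_\alpha$,
and let $M_\alpha$ be $S_\alpha$ with a new identity adjoined. By
\cite[Proposition 7.3]{YG}, $S$ embeds in $G$ as the subsemigroup generated by
the letters, so $G=S\cup\{1\}$. The relation $\art$ on a semigroup is defined
by idempotent left identities, as for monoids. On $S$ and on $S_\alpha$ it is
therefore the restriction of $\art$ on $G$ and on $M_\alpha$, respectively.

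\begin{Cor}\label{cor:semigroup}
Suppose that in each $S_\alpha$ every element has an idempotent left identity,
as is the case if $S_\alpha$ is left Fountain. If $\art$ is a left congruence
on each $S_\alpha$, then it is a left congruence on $S$.
\end{Cor}
\begin{proof}
The first hypothesis makes $\{1\}$ an $\art$-class of $M_\alpha$. So $\art$ is
a left congruence on $M_\alpha$, and Theorem~\ref{thm:cong} applies.
\end{proof}

The first hypothesis cannot be omitted. Let $S$ be the free product of two null
semigroups $\{x,x^2\}$ and $\{y,y^2\}$, on each of which $\art$ is equality. By
Theorem~\ref{thm:main}, the elements $x$, $y$ and $xy$ are all $\art$-related
to $1$ in $G$, while the idempotent $x^2$ is not. Thus $x\,\art\,y$ in $S$, but
$x^2$ and $xy$ are not related.

Theorem~\ref{thm:adequate} does not address graph products formed in a class of
unary monoids, which is another reading of the question in \cite{YG}. Our
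results also suggest two further problems.

\begin{Question}
For which graph products is every left ideal flat?
\end{Question}

\begin{Question}
Theorem~\ref{thm:main} and its dual describe $\ars$ and $\mathcal L^*$. Is
there a comparable description of their join $\mathcal D^*$?
\end{Question}

\end{document}
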